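# Commensurability in the long-time averaged dynamics of a harmonically trapped Bose-Einstein condensate in a bichromatic optical lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** A stirred Bose-Einstein condensate in a one-dimensional bichromatic optical lattice and a harmonic trap is treated analytically within the Gross-Pitaevskii equation. Simulations have suggested that the trap erases the difference between rational and irrational wavelength ratios. Here it is determined when this is true. The ground-state energies of any two lattices of equal depths are compared through two inequalities with optimal constants, valid for every depth, trap strength and repulsion. The comparison is extended to the physical observables at all times, with an error set by the injected energy. Near an irrational ratio, the observables are continuous in the ratio uniformly in the size of the cloud. At every rational ratio $p/q$ this fails for all but exceptional parameters: a resonance survives the opening of the trap. Its line shape is derived, and its height is $O(V_0^pV_1^q)$ for weak lattice depths $V_0,V_1$. The kinetic energy of superflow obeys a bound that does not involve the lattice.

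## I. INTRODUCTION

A bichromatic optical lattice (BCOL) is a standard source of quasidisorder for a Bose-Einstein condensate (BEC) [1,2]. It is periodic if its two wavelengths have a rational ratio and quasiperiodic otherwise. Sakhel [3] simulated a trapped, laser-stirred BEC in such a lattice and averaged its observables over long times. No qualitative difference was seen between the ratios $5/2$, $13/4$ and $5\sqrt2/2$, and this was attributed to the harmonic trap. It was also reported that weak lattices hardly affect the averages and that deep ones favor superflow.

Other work has related commensurability to the size of the system. Modugno [4] showed numerically that the localization of an ideal gas is governed by the lattice period relative to that size. Prates *et al.* [5] justified rational approximants in the Gross-Pitaevskii equation (GPE) by a pointwise estimate of the potential, which requires the cloud to be much shorter than the period of the approximant. Roscilde [6] examined trapped lattice bosons in the local-density approximation, and Alfimov *et al.* [7] recently developed a coding of stationary states of the quasiperiodic GPE.

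For *linear, untrapped* operators, rigorous results exist. Spectra united over the phase are continuous in the frequency [8], and their edges are Lipschitz continuous [9,10]. At a fixed phase, the ground-state energy can jump at a rational frequency [11]. To the best of our knowledge, no estimate is available for an interacting trapped condensate that is uniform in its size and in time. Can a rational approximant be trusted in a cloud much longer than its period? Does the trap hide every rational ratio?

These questions are answered here, with the following results.

1. The dependence of the energy on the lattice phases never exceeds that of one classical particle. A phase-independent version of the energy is Lipschitz in the wave number. Both bounds have optimal constants (Theorem 1).
2. The observables of two weakly excited condensates stay close at all times. Approximants of an irrational ratio converge uniformly in the trap strength (Theorem 2 and its corollary).
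3. Each rational ratio leaves a resonance that is visible in the radius of the cloud (Theorem 3). The conclusion of Ref. [3] therefore does not hold in general.

Section II introduces the model and bounds the injected energy. Section III contains the theorems and their proofs, and Sec. IV concludes.

## II. METHOD

In the trap units of Ref. [3], the GPE on the real line is

$$
i\partial_t\varphi=\left[-\partial_x^2+U(x)+V_{LP}(x;t)+\mathcal G|\varphi|^2\right]\varphi,\qquad U=\frac{\omega^2x^2}{4}+V_{OL}. \tag{1}
$$

Here $\mathcal G>0$ and $\|\varphi\|=1$, where $\|\cdot\|$ is the $L^2$ norm. The laser potential $V_{LP}$ is real, smooth and bounded together with its derivatives. For data with $\varphi',x\varphi\in L^2$, Eq. (1) has a unique global solution, which conserves the norm and satisfies the usual energy balance [12].

### A. Bichromatic optical lattice

The lattice is

$$
V_{OL}=V_0\cos^2(\pi\alpha x+\theta_0)+V_1\cos^2(\pi\beta x+\theta_1), \tag{2}
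$$

with $V_0,V_1,\alpha,\beta>0$ and phases $\theta=(\theta_0,\theta_1)$ defined modulo $\pi$. Reference [3] has $\theta=0$ and $\omega=1$. The ratio is $r=\beta/\alpha$. The mismatch between the lattices and the trap is measured by

$$
\epsilon(\beta)=\max_\theta\,\min_x\,U(x). \tag{3}
$$

Since $\min_\theta\min_xU=0$, this is the range over which the lowest energy of a classical particle varies with the phases.

For any coprime positive integers $p,q$,

$$
\epsilon(\beta)\le\frac{\omega^2q^2}{16\alpha^2}+\frac{\pi^2V_1}{4}\left(\frac1q+|qr-p|\right)^2. \tag{4}
$$

Indeed, the interval $|x|\le q/(2\alpha)$ contains $q$ consecutive zeros of the primary lattice. On them, $\pi\alpha xp/q+\theta_1$ takes $q$ equally spaced values modulo $\pi$, one of which is within $\pi/(2q)$ of $\pi/2$. Replacing $p/q$ by $r$ changes this angle by at most $\pi|qr-p|/2$.

Continued-fraction convergents satisfy $|qr-p|\le1/q$. Hence $\epsilon\to0$ as $\omega\to0$ whenever $r$ is irrational.

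### B. Physical observables

With $\rho=|\varphi|^2$, the six observables of interest are

$$
\begin{aligned}
&E_{kin}=\|\varphi'\|^2, && E_{zp}=\||\varphi|'\|^2, && E_{flow}=E_{kin}-E_{zp},\\
&E_{osc}=\tfrac14\omega^2R_{rms}^2, && E_{dis}=\int V_{OL}\,\rho, && E_{int}=\tfrac{\mathcal G}{2}\int\rho^2,
\end{aligned}
$$

where $R_{rms}^2=\int x^2\rho$. The energy without the laser is $H=E_{kin}+E_{osc}+E_{dis}+E_{int}$.

By standard arguments [13], $H[\sqrt\rho\,]$ is convex in $\rho$, and $H$ has a unique positive normalized minimizer $\eta$. Its energy is denoted by $E=E(\beta,\theta)$. It solves $\mathcal L\eta=0$, where

$$
\mathcal L=-\partial_x^2+U+\mathcal G\eta^2-\mu,\qquad \mu=E+E_{int}[\eta].
$$

An integration by parts gives the known decomposition [14] of the excess energy,

$$
e[\varphi]\equiv H[\varphi]-E=\int\eta^2\left|(\varphi/\eta)'\right|^2+\frac{\mathcal G}{2}\|\rho-\eta^2\|^2. \tag{5}
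$$

The first term equals $(\varphi,\mathcal L\varphi)$. The following scales are used:

$$
g=\mathcal G\omega,\qquad B=V_0+V_1+\omega+g^{2/3},\qquad \Gamma=B^{5/2}/g\ \ge B. \tag{6}
$$

A Gaussian trial density of variance $(\omega+g^{2/3})/\omega^2$ gives $E\le B$, and so $\mu\le2B$. Opening the trap at fixed $g$ keeps the chemical potential bounded while the cloud grows like $1/\omega$.

### C. Time averaging

Time averages are $\langle O\rangle=T^{-1}\int_0^TO(t)\,dt$. A bound that holds at all times holds for $\langle O\rangle$ with any $T$, so no ergodic assumption is needed. The stirring enters through

$$
\Lambda=\|V_{LP}(0)\|+\int_0^\infty\|\partial_tV_{LP}\|\,dt .
$$

For a Gaussian beam that is moved and then switched off, $\Lambda$ is finite and proportional to the beam depth.

**Lemma 1.** *For every lattice and all $t\ge0$, the excess energy $e(t)=e[\varphi(t)]$ satisfies*

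$$
0\le E_{flow}(t)\le e(t)\le\left(\sqrt{e(0)}+\Lambda\sqrt{8/\mathcal G}\right)^2. \tag{7}
$$

*Proof.* One has $0\le E_{flow}=H[\varphi]-H[|\varphi|]\le e$. The energy balance reads

$$
\frac{d}{dt}\Big[e+\int V_{LP}(\rho-\eta^2)\Big]=\int\partial_tV_{LP}\,(\rho-\eta^2).
$$

Let $S=\sup_{s\le t}\sqrt{e(s)}$. By Eq. (5), $\|\rho-\eta^2\|\le S\sqrt{2/\mathcal G}$ up to time $t$. Integrating and using $\|V_{LP}(s)\|\le\Lambda$ gives $S^2\le e(0)+2\Lambda S\sqrt{2/\mathcal G}$, which implies Eq. (7). ∎

## III. RESULTS AND DISCUSSION

### A. Preliminary: dependence of the energy on the lattice

In a long cloud, the relative phase of two nearly commensurate lattices drifts with position, and atoms move to the favorable phases. This suggests defining

$$
E^*(\beta)=\inf\left\{\int d\theta\,H_{\beta,\theta}[u_\theta]\ :\ \int d\theta\,\|u_\theta\|^2=1\right\},
$$

where $d\theta$ is the normalized measure on the phases and $u_\theta$ is a measurable family of functions.

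**Theorem 1.** *For all parameters,*

$$
\max_\theta E-\min_\theta E\le\epsilon(\beta),\qquad |E(\beta,\theta)-E^*(\beta)|\le\epsilon(\beta), \tag{8}
$$

$$
|E^*(\beta)-E^*(\beta')|\le\pi\sqrt{V_1}\,|\beta-\beta'|. \tag{9}
$$

*Neither the first inequality in Eq. (8) nor Eq. (9) holds in general with a smaller constant. In particular,*

$$
|E(\beta,\theta)-E(\beta',\theta')|\le\Delta\equiv\epsilon(\beta)+\epsilon(\beta')+\pi\sqrt{V_1}\,|\beta-\beta'|. \tag{10}
$$

*Proof.* Both parts use the identity

$$
\cos^2(a+d)-\cos^2a=-\sin^2d\,\cos2a-\tfrac12\sin2d\,\sin2a. \tag{11}
$$

*Phases.* Let $E_\theta(M)$ be the minimum of $H$ at $\|u\|^2=M$. Choose $(u,\theta^*)$ minimizing jointly over functions and phases, and put $k_0=\pi\alpha$, $k_1=\pi\beta$. Stationarity in the phases gives $\int u^2\sin2(k_ix+\theta_i^*)=0$ for $i=0,1$. Translating $u$ together with both lattices changes only the trap energy, so $\int xu^2=0$ as well.

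Now use $u(x-s)$ as a trial function at the phases $\theta$, and set $d_i=k_is+\theta_i-\theta_i^*$. The last term of Eq. (11) and the term linear in $s$ in the trap energy integrate to zero. Therefore

$$
E_\theta(M)-E_{\theta^*}(M)\le M\left[\tfrac14\omega^2s^2+V_0\sin^2d_0+V_1\sin^2d_1\right].
$$

The bracket is $U(s)$ with shifted phases, so its minimum over $s$ is at most $\epsilon$. It follows that $|E_\theta(M)-E_{\theta'}(M)|\le\epsilon M$ for all $\theta,\theta'$.

For an admissible family with norms $M_\theta=\|u_\theta\|^2$, convexity in $M$ then gives

$$
\int d\theta\,H_{\beta,\theta}[u_\theta]\ge\int d\theta\,E_{\theta'}(M_\theta)-\epsilon\ge E_{\theta'}(1)-\epsilon
$$

for every $\theta'$. The family of normalized ground states gives $E^*\le\max_\theta E$. Thus $E^*$ and all the $E(\beta,\theta)$ lie in $[\max_\theta E-\epsilon,\max_\theta E]$, which proves Eq. (8).

*Wave number.* The argument is a nonlinear version of the localization used for spectral edges [9,10]. Take an admissible family $u_\theta\ge0$, put $\delta=\pi(\beta'-\beta)$, and let $\chi^2$ be the centered Gaussian probability density of variance $s^2$. Define

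$$
\tilde u_\theta(x)^2=\int dz\,\chi(x-z)^2\,u_{(\theta_0,\theta_1+\delta z)}(x)^2 .
$$

To evaluate its energy at $\beta'$, integrate over $\theta$ first and shift $\theta_1$ by $-\delta z$. The terms behave as follows.

- The norm, the trap energy and the primary lattice energy are unchanged.
- The interaction energy does not increase, by Jensen's inequality.
- By the Cauchy-Schwarz inequality, $(\partial_x\tilde u)^2\le\int dz\,[\partial_x(\chi u)]^2$. Since $\int\chi\chi'=0$, the kinetic energy increases by at most $\|\chi'\|^2=1/(4s^2)$.
- The secondary potential becomes $V_1\int dw\,\chi(w)^2\cos^2(\pi\beta x+\theta_1+\delta w)$. As $\chi$ is even, Eq. (11) bounds its increase by $V_1\delta^2s^2$.

Hence $E^*(\beta')\le E^*(\beta)+1/(4s^2)+V_1\delta^2s^2$. Minimizing over $s$ and exchanging $\beta$ with $\beta'$ proves Eq. (9).

*Optimality.* Multiply $\omega^2$, $V_0$ and $V_1$ by $n\to\infty$. Then $E\ge n\min U$, and a Gaussian of width $n^{-1/4}$ gives $E\le n\min U+O(\sqrt n)$ uniformly in $\theta$. The ratio of the two sides of the first inequality in Eq. (8) thus tends to one.

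Next let $V_1\to\infty$ alone. The lowest Mathieu level bounds $E^*$ from below, and a Gaussian in a well nearest the origin bounds it from above. Both are $\pi\beta\sqrt{V_1}\,[1+o(1)]$, which saturates Eq. (9). ∎

By Eq. (4), a weak trap gives $\Delta=O(q^{-2})$ between an irrational ratio and its convergent $p/q$. This bound is independent of $V_0$ and $\mathcal G$, and the cloud may contain arbitrarily many periods.

### B. Time-averaged physical observables

Below, $C$ denotes a numerical constant independent of all parameters, and $O$ is any of the six observables. That low energy confines a solution near the ground state is a classical idea [15]. What is needed here is a version whose constants stay bounded as the trap is opened.

**Lemma 2.** *Every normalized $\varphi$ with excess energy $e$ satisfies*

$$
|O[\varphi]-O[\eta]|\le C\left(\sqrt{\Gamma e}+e\right). \tag{12}
$$

*Proof.* Put $d=|\rho-\eta^2|$, $X=4\sqrt B/\omega$ and $I=\int_{|x|\le2X}d$. Equation (5) and the Cauchy-Schwarz inequality give $BI\le\sqrt{32\,\Gamma e}$.

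Fix $x\ge X$ and put $k=\omega x/\sqrt8$. Since $\mu\le2B$, one has $\eta''\ge k^2\eta$ on $[x,\infty)$. There the function $\exp(-ky)[\eta'(y)+k\eta(y)]$ is nondecreasing and tends to zero. Hence $-(\eta^2)'\ge\omega x\,\eta^2/\sqrt2$ for $x\ge X$. With $u=\varphi/\eta$ and $Z=x-X$, an integration by parts gives

$$
\int_X^\infty\Big(\frac{\omega xZ}{\sqrt2}-1\Big)d\ \le\ -\int_X^\infty(Z\eta^2)'\,\big||u|^2-1\big|\ \le\ 2\int_X^\infty Z\eta^2|u||u'|.
$$

The mirror image holds for $x\le-X$. By Eq. (5), the two right-hand sides add up to at most $2\sqrt e\,R_{rms}$.

The factor multiplying $d$ is at least $-1$ everywhere. For $x\ge2X$ it is at least $\omega x^2/3$, because there $\omega x^2\ge64$. Using $\omega\le B$ and $\omega^2R_{rms}^2\le4(B+e)$, one obtains

$$
\frac{\omega^2}{3}\int_{|x|>2X}x^2d\le BI+4\sqrt{e(B+e)}.
$$

Now $U\le17B$ for $|x|\le2X$, and $U\le\omega^2x^2/2$ elsewhere. Thus $\int Ud\le C(\sqrt{\Gamma e}+e)$, which settles $E_{osc}$ and $E_{dis}$.

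The change of $E_{int}$ is at most $\mathcal G\|\eta^2\|\|d\|+\mathcal G\|d\|^2/2\le2\sqrt{Be}+e$. Subtraction from $H$ gives the bound for $E_{kin}$, and $0\le E_{flow}\le e$ gives the remaining two. ∎

**Theorem 2.** *Consider two solutions of Eq. (1) with lattice parameters $(\beta,\theta)$ and $(\beta',\theta')$ and the same $\omega,\mathcal G,\alpha,V_0,V_1$. Their lasers and initial states may differ. If their excess energies never exceed $e$, then for all $t,t'\ge0$*

$$
|O(t)-O'(t')|\le C\left[\sqrt{\Gamma(\Delta+e)}+\Delta+e\right]. \tag{13}
$$

*The same bound holds for $|\langle O\rangle-\langle O'\rangle|$. If $\theta=\theta'$, then $\Delta$ may be replaced by $\Delta_1=2\pi V_1\sqrt B\,|\beta-\beta'|/\omega$.*

*Proof.* By Lemma 2 it suffices to compare the two ground states. This is done by Griffiths' method of perturbing the energy with the observable [16].

Let $O$ be $E_{osc}$, $E_{dis}$ or $E_{int}$, and let $E_s$ be the minimum of $H+sO$ for $|s|\le1/2$. This functional is $H$ with rescaled parameters, so Theorem 1 gives $|E_s-E_s'|\le3\Delta$.

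For $\theta=\theta'$, the two lattices differ by at most $\pi V_1|\beta-\beta'||x|$, and $\int|x|\eta^2\le2\sqrt B/\omega$. Using each ground state as a trial function for the other gives $|E-E'|\le\Delta_1$. The same argument gives $|E_s-E'_s|\le3\Delta_1$, so the rest of the proof also applies to $\Delta_1$.

Let $C_1\ge1$ be the constant in Eq. (12), and let $|s|\le1/(2C_1)$. For any normalized $\varphi$,

$$
(H+sO)[\varphi]\ge E+sO[\eta]+\tfrac12e[\varphi]-|s|C_1\sqrt{\Gamma e[\varphi]}\ge E+sO[\eta]-\tfrac12C_1^2\Gamma s^2.
$$

Also $E'_s\le E'+sO'[\eta']$. Combining these inequalities,

$$
s\left(O[\eta]-O'[\eta']\right)\le4\Delta+\tfrac12C_1^2\Gamma s^2 .
$$

Taking $s=\pm\min\{1/(2C_1),\sqrt{\Delta/\Gamma}\}$ proves the claim for these three observables. For ground states, $E_{kin}=E_{zp}$ follows by subtraction, and $E_{flow}=0$. ∎

**Corollary.** *Fix $\alpha,V_0,V_1,g$ and $\theta=\theta'$, and let $\beta/\alpha$ be irrational. Then*

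$$
\sup_{0<\omega\le1}\min(\Delta,\Delta_1)\to0\qquad\text{as }\beta'\to\beta .
$$

*Hence the observables differ by $o(1)+O(\sqrt e+e)$, uniformly in time and in the trap strength. If $\beta/\alpha$ has bounded partial quotients, the supremum is $O(|\beta-\beta'|^{1/2})$.*

*Proof.* Put $\delta=|\beta-\beta'|$. For $\omega\ge\sqrt\delta$, one has $\Delta_1=O(\sqrt\delta)$.

For $\omega\le\sqrt\delta$, take the last convergent $p/q$ of $\beta/\alpha$ with $q\le\delta^{-1/4}$. For small $\delta$, both ratios satisfy $|qr-p|\le2/q$, and Eq. (4) gives $\Delta=O(\sqrt\delta+q^{-2})$. Now $q\to\infty$ as $\delta\to0$. For bounded partial quotients, $q$ is comparable to $\delta^{-1/4}$. ∎

At fixed parameters, time averaging reduces the effect of the laser from first to second order in $\Lambda$.

**Proposition.** *Suppose the laser is switched off after a finite time, leaving an excess energy $e\le1$. Then $\limsup_{T\to\infty}|\langle O\rangle-O[\eta]|\le C'e$, where $C'$ may depend on the lattice, the trap and $\mathcal G$.*

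*Proof.* At each time write $\varphi=\exp(i\gamma)(\eta+w)$ with $(\eta,\eta+w)\ge0$. The operator $\mathcal L$ has a gap above its kernel, which is spanned by $\eta$. Equation (5) therefore gives $\|w\|+\|w'\|+\|xw\|=O(\sqrt e)$ and $(\eta,w)=O(e)$.

For $E_{osc}$, $E_{dis}$ and $E_{int}$,

$$
O[\varphi]-O[\eta]=2\,\mathrm{Re}(F,w)+O(e),
$$

with $F=\omega^2x^2\eta/4$, $V_{OL}\eta$ and $\mathcal G\eta^3$, respectively. Choose a real $f\perp\eta$ and a constant $c$ such that $(\mathcal L+2\mathcal G\eta^2)f=F-c\eta$. This is possible because the operator is positive definite on $\eta^\perp$.

The quantity $Q=\mathrm{Im}[(\varphi,\eta)(f,\varphi)]$ is $O(\sqrt e)$ and independent of the global phase. Up to that phase, the GPE reads

$$
i\partial_t\varphi=\mathcal L\varphi+\mathcal G(\rho-\eta^2)\varphi=\mathcal Lw+2\mathcal G\eta^2\,\mathrm{Re}\,w+O(e).
$$

Both $(\eta,\partial_t\varphi)$ and $(f,\varphi)$ are $O(\sqrt e)$, so $dQ/dt=-\mathrm{Re}(F,w)+O(e)$. The average of $dQ/dt$ vanishes as $T\to\infty$, which proves the claim. The other observables follow as in Lemma 2. ∎

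### C. Resonances at rational ratios

Let $\beta_0=\alpha p/q$ with $p,q$ coprime, and fix $\theta_0$. Denote by $V^\phi$ the lattice (2) with $\beta=\beta_0$ and $\theta_1=\phi$. It has period $\ell=q/\alpha$, and an overbar denotes the average over one period. The pressure of the untrapped gas is

$$
P(\nu,\phi)=-\min_{u\ \text{periodic}}\ \overline{u'^2+(V^\phi-\nu)u^2+u^4/2}.
$$

Let $\lambda(\phi)>0$ be the lowest periodic eigenvalue of $-\partial_x^2+V^\phi$. By convexity in $u^2$, the minimizer $u\ge0$ is unique. It vanishes for $\nu\le\lambda$ and is positive otherwise. It satisfies

$$
P=\overline{u^4}/2,\qquad \partial_\nu P=h\equiv\overline{u^2},\qquad -\partial_x^2+V^\phi+u^2-\nu\ge0\ \text{ on }L^2(\mathbb R). \tag{14}
$$

For $\nu>\lambda$, the last property holds because $u$ is a positive zero mode. The maximum principle gives $\nu-V_0-V_1\le u^2\le\max(\nu,0)$. Set $\mu_+=V_0+V_1+(3g/8)^{2/3}$.

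**Theorem 3.** *Let $\omega\to0$ at fixed $g$.*

*(a) Along $\beta=\beta_0+\kappa\omega/\pi$, with $\kappa$ fixed, the energy $E(\beta,\theta)$ converges to*

$$
\mathcal E(\kappa,\theta_1)=\max_\mu\left\{\mu-\frac1g\int dy\,P\!\left(\mu-\frac{y^2}{4},\ \theta_1+\kappa y\right)\right\}. \tag{15}
$$

*(b) $E^*(\beta)$ converges to a Lipschitz function $\mathcal E^*(\beta)$, and $E(\beta,\theta)\to\mathcal E^*(\beta)$ whenever $\beta/\alpha$ is irrational. The resonance $J(\kappa,\theta_1)=\mathcal E(\kappa,\theta_1)-\mathcal E^*(\beta_0)$ obeys*

$$
|J|\le\min\left\{\frac{\pi^2}{16q^2\kappa^2},\ \frac{\pi^2V_1}{4q^2},\ \frac{(V_0+V_1)^2\sqrt{\mu_+}}{4g}\right\}. \tag{16}
$$

*Moreover, $J=O(V_0^pV_1^q)$ as $V_0,V_1\to0$.*

*(c) For all $V_0,V_1>0$ and every $p/q$, the following holds for $g$ outside a discrete subset of $(0,\infty)$. The jump $J(0,\theta_1)$ is nonzero for all but finitely many $\theta_1$ modulo $\pi$. For solutions at $\beta=\beta_0$ with $\sup_te(t)\to0$,*

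$$
\omega^2R_{rms}^2(t)\to2g\,\partial_g\mathcal E(0,\theta_1) \tag{17}
$$

*uniformly in $t$, and this limit is a nonconstant analytic function of $\theta_1$.*

*Proof of (a).* The maximizing $\mu$ solves $\int h\,dy=g$. Since $h\ge\nu-V_0-V_1$, it lies in $[0,\mu_+]$. Fix this $\mu$.

Let $u_z$ be the periodic minimizer for $\nu=\mu-\omega^2z^2/4$ and $\phi=\theta_1+\kappa\omega z$. Put $U_z=\omega^2z^2/4+V^{\phi}$ with the same $\phi$. For $|x-z|\le L$,

$$
|U(x)-U_z(x)|\le\tfrac14\omega^2L(2|x|+L)+V_1|\kappa|\omega L. \tag{18}
$$

Take $L$ to be a multiple of $\ell$. Let $\chi_z(x)=L^{-1/2}\cos[\pi(x-z)/(2L)]$ for $|x-z|\le L$, and zero elsewhere. Since $\cos^2+\sin^2=1$, every $\ell$-periodic function $F$ satisfies

$$
\int\chi_z^2F\,dx=\overline F,\qquad \int\chi_z'^2F\,dx=\frac{\pi^2}{4L^2}\,\overline F. \tag{19}
$$

For the lower bound put $\psi=\sqrt{\mathcal G}\,\eta$. The IMS localization formula [17] gives

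$$
\mathcal G(E-\mu)=\iint dz\,dx\left\{[(\chi_z\psi)']^2+(U-\mu)\chi_z^2\psi^2+\tfrac12\chi_z^2\psi^4\right\}-\frac{\pi^2\mathcal G}{4L^2}.
$$

Insert $\psi^4/2\ge u_z^2\psi^2-u_z^4/2$ and replace $U$ by $U_z$. The terms quadratic in $\psi$ then form a nonnegative expression by Eq. (14). The remaining term is $-\int P\,dz$ by Eq. (19). The replacement costs $\mathcal G\,O(\omega L+\omega^2L^2)$, by Eq. (18) and $\omega R_{rms}\le2\sqrt B$. With $y=\omega z$,

$$
E\ge\mathcal E-\frac{\pi^2}{4L^2}-O(\omega L+\omega^2L^2).
$$

For the upper bound take $\psi^2=\int dz\,\chi_z^2u_z^2$. Then $\|\psi\|^2=\int h\,dz=\mathcal G$, so $\psi/\sqrt{\mathcal G}$ is normalized. As in Theorem 1,

$$
\psi'^2\le\int dz\,[(\chi_zu_z)']^2,\qquad \psi^4\le\int dz\,\chi_z^2u_z^4 .
$$

Furthermore, by Eq. (19),

$$
\int[(\chi_zu_z)']^2dx=\int\left(\chi_z'^2u_z^2-\chi_z^2u_zu_z''\right)dx=\frac{\pi^2h}{4L^2}+\overline{u_z'^2}.
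$$

On the support of $\psi$ one has $\omega|x|\le2\sqrt{\mu_+}+\omega L$, so Eq. (18) yields $E\le\mathcal E+\pi^2/(4L^2)+O(\omega L+\omega^2L^2)$. Letting $\omega\to0$ and then $L\to\infty$ proves (a).

*Analyticity.* Parts (b) and (c) need the following fact. Write $u=\sqrt h\,v$ with $\overline{v^2}=1$. Then $\mathcal Mv=0$, where $\mathcal M=-\partial_x^2+V^\phi+hv^2-\nu$. For each $h\ge0$ this determines a unique pair $(v,\nu)$ with $v>0$, and $\nu=\lambda$ at $h=0$.

On periodic functions, $\mathcal M\ge0$ with kernel spanned by $v$. Hence $\mathcal M+2hv^2$ is positive definite on $v^\perp$, and the linearization of the equation together with its constraint is invertible. By the analytic implicit function theorem, $v$ and $\nu$ are analytic in $h\ge0$ and in the lattice amplitudes and phases. This includes $h=0$ and vanishing amplitudes.

Let a dot denote $\partial_h$, and put $w=v+2h\dot v$. Then $\mathcal M\dot v+v^2w=\dot\nu v$ and $\overline{vw}=1$. Multiplying by $w$ and averaging gives

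$$
\dot\nu=2h\,\overline{\dot v\mathcal M\dot v}+\overline{v^2w^2}\ge1 .
$$

Therefore $h$ and $P=\int_\lambda^\nu h$ are analytic functions of $(\nu-\lambda,\phi)\in[0,\infty)\times\mathbb R$.

*Proof of (b).* The lattice $V^\phi$ has zeros when $\phi$ belongs to a certain coset of $(\pi/q)\mathbb Z$. For $\kappa\ne0$, one can thus find $|y|\le\pi/(2q|\kappa|)$ such that $V^{\theta_1+\kappa y}$ vanishes at a point within $\ell$ of $y/\omega$. Evaluating $U$ there gives

$$
\limsup_{\omega\to0}\,\epsilon(\beta_0+\kappa\omega/\pi)\le\frac{\pi^2}{16q^2\kappa^2}.
$$

By Theorem 1 and (a), every limit point of $E^*(\beta_0)$ is within this distance of $\mathcal E(\kappa,\theta_1)$. As $\kappa$ is arbitrary, $E^*(\beta_0)$ converges, and the first bound in Eq. (16) holds. The second follows in the same way from Eq. (4).

The uniform Lipschitz bound (9) extends the convergence of $E^*$ from rational ratios to all ratios. For irrational ratios, Eq. (8) and $\epsilon\to0$ give $E\to\mathcal E^*$.

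Letting $\kappa\to\infty$ shows that $\mathcal E^*(\beta_0)$ is given by Eq. (15) with $P$ averaged over $\phi$. Both maxima are attained for $\mu\le\mu_+$, where the integrands vanish for $|y|>2\sqrt{\mu_+}$. Consequently

$$
|J|\le\frac{4\sqrt{\mu_+}}{g}\ \sup_{\nu\le\mu_+,\ \phi,\phi'}|P(\nu,\phi)-P(\nu,\phi')|. \tag{20}
$$

Put $m=(V_0+V_1)/2$ and $\tilde V=V^\phi-m$. A constant trial function gives $P\ge(\nu-m)_+^2/2$. In the other direction,

$$
\overline{\tilde Vu^2+u^4/2}=\tfrac12h^2+\overline{\tilde V(u^2-h)+\tfrac12(u^2-h)^2}\ge\tfrac12h^2-\tfrac12\overline{\tilde V^2}.
$$

Dropping the kinetic energy then gives $P\le(\nu-m)_+^2/2+\overline{\tilde V^2}/2$. Since $\overline{\tilde V^2}\le(V_0+V_1)^2/8$, Eq. (20) yields the third bound.

For $\nu\le\mu_+$, write $P=\max_{0\le h\le\mu_+}[\nu h-f(h,\phi)]$, where $f=\int_0^h\nu(h',\phi)\,dh'$ is the energy density. By analyticity, $f-mh$ is a power series in $a=V_0\exp(2i\theta_0)$, $b=V_1\exp(2i\phi)$ and their conjugates. For small amplitudes it converges absolutely and uniformly in $h\in[0,\mu_+]$.

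Translation invariance allows a monomial $a^ja^{*j'}b^kb^{*k'}$ only if $q(j-j')+p(k-k')=0$. If it depends on $\phi$, then $k\ne k'$, and coprimality forces $|j-j'|\ge p$ and $|k-k'|\ge q$. The right side of Eq. (20) is therefore $O(V_0^pV_1^q)$.

*Proof of (c).* First, $\lambda(\phi)$ is not constant. In the basis $\exp(2\pi ijx/\ell)$, the lattice couples $j$ to $j+q$ with amplitude $a/4$, and $j$ to $j+p$ with amplitude $b/4$. Suppose both amplitudes are negative. Since $p$ and $q$ are coprime, the Perron-Frobenius argument gives a simple lowest eigenvalue $\lambda_*$ whose coefficients $c_j$ are all positive.

For general phases, replacing $c_j$ by $|c_j|$ in the quadratic form shows that $\lambda\ge\lambda_*$. Equality requires all $c_j\ne0$ and, modulo $2\pi$,

$$
\arg c_{j+q}-\arg c_j=2\theta_0+\pi,\qquad \arg c_{j+p}-\arg c_j=2\phi+\pi .
$$

Comparing the two routes from $j$ to $j+pq$ gives

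$$
p(2\theta_0+\pi)\equiv q(2\phi+\pi)\pmod{2\pi}. \tag{21}
$$

Thus $\lambda>\lambda_*$ whenever Eq. (21) fails. On the other hand, at $\phi=\pi/2+(p/q)(\theta_0-\pi/2)$ a translation makes both amplitudes negative, and $\lambda=\lambda_*$.

Now set $\kappa=0$, $\mu=\lambda+\tau^2$ and $y=2\tau\xi$ in Eq. (15). The maximizer is determined by

$$
g=2\tau\int_{-1}^1h\big(\lambda+\tau^2(1-\xi^2),\theta_1\big)\,d\xi .
$$

The right side is analytic, has a positive derivative for $\tau>0$, and increases from $0$ to $\infty$. Hence $\tau$ and $\mathcal E(0,\theta_1)$ are analytic in $g>0$ and $\theta_1$. Since $\lambda\le\mathcal E\le\lambda+\tau^2$, one has $\mathcal E\to\lambda(\theta_1)$ as $g\to0$.

Choose two phases with different $\lambda$, and let $D(g)$ be the difference of the corresponding values of $\mathcal E$. Then $D(0^+)\ne0$, while $D(g)\to0$ as $g\to\infty$ by the third bound in Eq. (16). So neither $D$ nor $D'$ vanishes identically, and their zeros form a discrete set. For all other $g$, both $\mathcal E$ and $\partial_g\mathcal E$ are nonconstant, analytic and periodic in $\theta_1$. In particular, $\mathcal E(0,\theta_1)=\mathcal E^*(\beta_0)$ for at most finitely many phases.

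Finally, let $E_s$ be the minimum of $H+sE_{osc}$. For $0<s<1$, the variational principle gives

$$
\frac{E_s-E-e}{s}\le E_{osc}(t)\le\frac{E-E_{-s}+e}{s}.
$$

By (a), $E_s$ converges to $\mathcal E$ evaluated at the coupling $g\sqrt{1+s}$. Letting $\omega\to0$ and then $s\to0$ gives $E_{osc}\to(g/2)\partial_g\mathcal E$, which is Eq. (17). ∎

At an irrational ratio, Theorem 2 shows that the phase dependence of $\omega R_{rms}$ disappears as $\omega,e\to0$. The uniform continuity of the Corollary can therefore hold at $\beta_0$ only for phases in a single level set of Eq. (17), and such a set is finite.

Excluding countably many values of $g$ and then of $\theta_1$ gives the following dichotomy. **The observables of the weakly excited condensate are continuous in the wavelength ratio, uniformly in the trap strength, exactly at the irrational ratios.** By Lemma 1, the condition $e\to0$ holds for every fixed stirring protocol with finite $\Lambda$ that starts from the ground state.

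### D. Comparison with the simulations

*Rational and irrational ratios.* A resonance has a width in $\beta$ proportional to $\omega$, while its height has a limit as $\omega\to0$. Opening the trap thus sharpens a resonance without removing it.

The ratios $5/2$ and $13/4$ of Ref. [3] are not exceptions. For them $p+q$ is odd, so Eq. (21) fails at $\theta=0$. As $g\to0$, one has $\mathcal E(0,0)\to\lambda(0)>\lambda_*$, whereas the phase-averaged form of Eq. (15) gives $\mathcal E^*\to\lambda_*$. Both ratios therefore differ from their irrational neighbors for all small $g$.

Theorem 3 gives two reasons why the effect can be hard to see. For weak lattices, these two resonances are $O(V_0^5V_1^2)$ and $O(V_0^{13}V_1^4)$. In addition, interactions screen them. With $g=1087.65$, $V_0=5$ and $V_1=4$, as in Ref. [3], one has $\mu_+\approx64$. Equation (16) then gives $|J|<0.15$, against a Thomas-Fermi energy of about $37$. This figure refers to the weak-trap limit, not to the simulated value $\omega=1$.

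*Superflow.* Starting from the ground state, Lemma 1 gives $E_{flow}(t)\le8\Lambda^2/\mathcal G$ for all $V_0$, $V_1$ and $\beta$. Deepening the lattice cannot raise the flow energy above this ceiling. Any flow energy seen without a laser must come from energy left by the preparation of the initial state.

## IV. CONCLUSIONS

The influence of commensurability on a trapped, weakly excited BEC has been determined within the GPE. Two inequalities with optimal constants control the energy, and through it the observables at all times. They justify rational approximants of an irrational ratio in arbitrarily long clouds. Every rational ratio, however, leaves a resonance with the line shape (15), apart from exceptional couplings and phases.

The comparison of observables contains the excess energy and is not informative for a strongly heated gas. The constant in Eq. (13) has not been optimized, and that bound is not numerically tight at the parameters of Ref. [3]. It remains open how the resonances behave at high excitation and whether exceptional couplings actually occur.
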